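\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniform Sobolev estimates for rough potentials]{Uniform Sobolev estimates on compact manifolds for distributional and Morrey potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Huang, Sire and Sogge proved uniform Sobolev inequalities and quasimode estimates for $-\Delta_g+V$ on compact manifolds of dimension $n\ge3$ when $V\in L^{n/2}$. We obtain the same estimates for much rougher potentials. For distributions of order $-s$ in the scale-critical Besov--Morrey class modeled on $L^r$, we show that they hold if and only if $s+\frac{n-1}{2r}\le1$. This also gives the optimal range of Sobolev spaces $W^{-s,r}$. For functions obeying a Morrey bound that is subcritical by an arbitrarily small power, we show that the integrability exponent can be lowered to $n/\sqrt8+O(1)$, but not below $n/4$.
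\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a smooth compact boundaryless Riemannian manifold of dimension $n\ge3$. Our aim is to find out how rough a real potential $V$ can be if
$$H_V=-\Delta_g+V$$
is to obey the quasimode estimates of \cite{So} and the uniform Sobolev inequalities of \cite{DKS}, \cite{BSSY} and \cite{SY}, which are the manifold versions of those in \cite{KRS}.

We say that a real distribution $V$ is \emph{form small} if for every $\e>0$
\begin{equation}\label{form}
|\langle V,|u|^2\rangle|\le\e\|\nabla u\|_2^2+C_\e\|u\|_2^2,\qquad u\in C^\infty(M).
\end{equation}
Then $H_V$ is self-adjoint and bounded below, with form domain $H^1(M)$. Our classes of potentials contain the constants, so we always normalize $V$ so that $H_V\ge0$.

Put $q_c=\frac{2(n+1)}{n-1}$. The uniform Sobolev inequalities in question are
\begin{equation}\label{sob}
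\sup_{\zeta\in\Omega_\delta}\|(H_V-\zeta)^{-1}\|_{L^p\to L^q}<\infty,\quad\text{if }\ \tfrac1p-\tfrac1q=\tfrac2n,\ \ \min(q,p')\ge q_c,\ \ \delta>0,
\end{equation}
where
$$\Omega_\delta=\{\operatorname{Re}\zeta\ge1,\ (\operatorname{Im}\zeta)^2\ge\delta\operatorname{Re}\zeta\}\cup\{\operatorname{Re}\zeta<1,\ \operatorname{dist}(\zeta,\R_+)\ge\delta\}.$$
The quasimode estimates are
\begin{equation}\label{qm}
\|u\|_q\lesssim\la^{\sigma(q)-1}\|(H_V-\la^2+i\la)u\|_2,\quad\text{if }\ 2<q<\infty,\ \ \tfrac12-\tfrac1q\le\tfrac2n,
\end{equation}
for $\la\ge1$ and $u\in\operatorname{Dom}(H_V)$, where $\sigma(q)=\max\{n(\frac12-\frac1q)-\frac12,\frac{n-1}2(\frac12-\frac1q)\}$. We call $V$ \emph{admissible} if it is form small and all of the bounds \eqref{sob} and \eqref{qm} hold.

The main theorem of Blair, Huang, Sire and Sogge \cite[Theorem 1.1]{BHSS} says that every real $V\in L^{n/2}(M)$ is admissible. It improved upon \cite{BSS}, and Cuenin \cite{Cu} later obtained the self-dual estimates from an abstract stability theorem.

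To measure the size of a distribution at a small length scale $\ell$, let
$$V_\ell(x)=\sup\bigl\{\ell^{-n}|\langle V,\varphi\rangle|:\ \varphi\in C_0^\infty(B(x,\ell)),\ \|\nabla\varphi\|_\infty\le\ell^{-1}\bigr\}.$$
For $0<s<1$ and $1<r<\infty$ we write $V\in\cN^{s,r}(M)$ if
\begin{equation}\label{N}
N(\rho)=\sup_{x\in M}\ \sup_{0<\ell\le\rho}\ \ell^s\rho^{2-s}\Bigl(\rho^{-n}\int_{B(x,\rho)}V_\ell^{\,r}\Bigr)^{1/r}\to0\quad\text{as }\rho\to0.
\end{equation}
This is a condition of Besov--Morrey type, as in \cite{KY}, and it scales like $L^{n/2}$. Our first result determines exactly when it suffices.

\begin{theorem}\label{thm1}
Let $n\ge3$, $0<s<1$ and $1<r<\infty$. If
\begin{equation}\label{line}
s+\frac{n-1}{2r}\le1,
\end{equation}
then every real $V\in\cN^{s,r}(M)$ is admissible.

If \eqref{line} fails, then on every $(M,g)$ there is a real, form small $V\in\cN^{s,r}(M)$ for which \eqref{qm} fails for all $2<q\le q_c$. If in addition $s+n/r\ge2$, one can arrange that every one of the bounds \eqref{sob} and \eqref{qm} fails.
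\end{theorem}

In particular we obtain the optimal range among the Sobolev spaces contained in the critical space $W^{-1,n}(M)$.

\begin{corollary}\label{cor}
Let $0\le s\le1$, $1<r<\infty$ and $s+n/r\le2$. Then every real $V\in W^{-s,r}(M)$ is admissible if and only if \eqref{line} holds.
\end{corollary}

To see this, suppose first that $0<s<1$. Splitting frequencies at $1/\ell$ gives $V=V'+\dv F$ with $\|V'\|_r+\ell^{-1}\|F\|_r\lesssim\ell^{-s}\|V\|_{W^{-s,r}}$. Hence $\|V_\ell\|_r\lesssim\ell^{-s}\|V\|_{W^{-s,r}}$, and $W^{-s,r}\subset\cN^{s,r}$ by the density of $C^\infty$. The case $s=0$, which is the theorem of \cite{BHSS}, follows since $L^{n/2}\subset W^{-2/(n+1),(n+1)/2}$. Conversely, the Littlewood--Paley piece of $V$ at frequency $1/\ell$ has $L^r$ norm $O(\|V_\ell\|_r)$. Thus $\cN^{s_1,r}\subset W^{-s,r}$ for $s_1<s$, and the second part of Theorem~\ref{thm1} applies.

The closest earlier results that we know of concern $\R^n$. Perturbations of negative order tied to the Stein--Tomas exponent were treated by Ionescu and Schlag \cite{IS} and by Koch and Tataru \cite{KoT}, and the positive half of Corollary~\ref{cor} is in their spirit. The Morrey weighted estimates that correspond to strict inequality in \eqref{line} are due to Ruiz and Vega \cite{RV}. Theorem~\ref{thm1} includes the borderline and shows that one cannot go past it on any manifold.

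As $s\to0$, condition \eqref{line} leads to the exponent $r=\frac{n-1}2$. This is also the threshold in the Euclidean estimates of Chanillo and Sawyer \cite{CS} and Chiarenza and Ruiz \cite{CR} for Fefferman--Phong potentials. However, the examples in Theorem~\ref{thm1} oscillate, and one can go much further if the hypothesis is placed on $|V|$. Suppose that, for some $\gamma>0$,
\begin{equation}\label{mor}
\rho^2\Bigl(\rho^{-n}\int_{B(x,\rho)}|V|^r\Bigr)^{1/r}\le C\rho^\gamma,\qquad x\in M,\ \ 0<\rho\le1,
\end{equation}
and set
\begin{equation}\label{rn}
r_n=\min_{k=2,\dots,n}\ \max\Bigl\{\frac k2,\ \frac n2-\frac{k(n-1)}{2(n-3+2k)}\Bigr\}.
\end{equation}
Thus $r_3=1$, $r_4=\frac75$, $r_5=\frac74$, $r_n<\frac{n-1}2$ for all $n\ge4$, and $r_n=n/\sqrt8+O(1)$.

\begin{theorem}\label{thm2}
Let $n\ge3$. If $r>r_n$, every real $V$ satisfying \eqref{mor} for some $\gamma>0$ is admissible. If $1<r<n/4$, then on every $(M,g)$ there is a $V\ge0$ satisfying \eqref{mor} for some $\gamma>0$ for which every one of the bounds \eqref{sob} and \eqref{qm} fails.
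\end{theorem}

Unlike Theorem~\ref{thm1}, this result is not known to be sharp. We do not decide the range $n/4\le r\le r_n$, and our proof needs $\gamma>0$. It uses the broad estimates of Guth, Hickman and Iliopoulou \cite{GHI} and the decoupling theorem of Bourgain and Demeter \cite{BD}.

In \S\ref{abs} we reduce admissibility to a weighted bound for oscillatory integrals. We verify this bound in \S\ref{dist} and \S\ref{morsec} and construct the examples in \S\ref{ex}. The elliptic estimates that we use are in an appendix.

\section{Universal bounds for rough potentials: An abstract theorem}\label{abs}

Write $d=n-1$ and $z=(x,t)\in\R^d\times\R$. By an \emph{operator of scale} $R\ge1$ we mean
$$Tf(z)=\int e^{i\phi(z,\eta)}a(z,\eta)f(\eta)\,d\eta,\qquad\phi=x\cdot\eta+\tfrac12t|\eta|^2+E(z,\eta),$$
where $a$ is supported in $\{|t|\le R,\ |\eta|\le1\}$, the real function $E$ vanishes to second order at $\eta=0$, and, for $z\in\R^n$ and $|\eta|\le2$,
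\begin{equation}\label{class}
|\partial_z^\mu\partial_\eta^\nu a|+|\partial_z^\mu\partial_\eta^\nu\nabla_zE|\le C_{\mu\nu}R^{-|\mu|}.
\end{equation}
We also require that the constants for $E$ be at most $c_0$ when $|\mu|+|\nu|\le N_0$. We are free to fix $c_0$ small and $N_0$ large.

Let $\cK(z,z')$ be the kernel of $TT^*$, and let $\cR$ be the \emph{retarded operator}, with kernel $\1_{t>t'}\cK(z,z')$. If $|x-x'|\ge4|t-t'|$, the $\eta$-gradient of $\phi(z,\eta)-\phi(z',\eta)$ has size $|z-z'|$. Otherwise its Hessian is $(t-t')(I+O(c_0))$. Hence
\begin{equation}\label{ker}
|\cK|\lesssim(1+|z-z'|)^{-d/2},\qquad|\cK|\lesssim_N(1+|z-z'|)^{-N}\ \text{ if }|x-x'|\ge4|t-t'|.
\end{equation}
By Schur's test, interpolation and the Hardy--Littlewood--Sobolev inequality, this gives
\begin{equation}\label{basic}
\sup_t\|Tf(\cdot,t)\|_2\lesssim\|f\|_2,\qquad\|\cR\|_{L^2\to L^2}\lesssim R,\qquad\|\cR\|_{L^{q_c'}\to L^{q_c}}\lesssim1.
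\end{equation}

Fix $z_0\in M$, take normal coordinates about it, and dilate them by $\la$. In these \emph{dilated coordinates} $\la^{-2}(H_V-\la^2)$ becomes $P+U$, where
$$P=-\Delta_{g(\cdot/\la)}-1,\qquad U=\la^{-2}V(\cdot/\la).$$
We call an operator \emph{smoothing} if its kernel and all derivatives of the kernel are $O((1+|z-z'|)^{-N})$ for every $N$, uniformly in $\la$. The next lemma is the standard reduction to an evolution equation; see \cite{KTZ}, \cite{BDK} and \cite[Chapter 10]{Z}.

\begin{lemma}\label{par}
There is a ball $B_0$ about $z_0$ such that, for large $\la$, every $u\in H^1$ supported in $\la B_0$ can be written as
\begin{equation}\label{rep}
u=\sum_{j=1}^{J_0}A_j\cR_j(A_j'Pu+\la^{-1}C_ju)+u_e,\qquad\|u_e\|_{H^1}\lesssim\|Pu\|_{H^{-1}}+\la^{-1}\|u\|_2.
\end{equation}
Here $J_0$ is fixed, $A_j$ and $A_j'$ are smoothing, and $C_j$ is uniformly bounded on $L^2$. After a uniformly bi-Lipschitz change of variables, $\cR_j$ is the retarded operator of an operator of scale $\approx\la$.
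\end{lemma}

\begin{proof}
We work in the undilated coordinates with $h=1/\la$. Take symbols $\chi_j\in C_0^\infty$ with small supports whose sum is one near the unit cosphere bundle over $\overline{B_0}$. By ellipticity, $u-\sum\chi_j(z,hD)u$ obeys the bound for $u_e$.

Let $\chi$ be one of the $\chi_j$. After a rotation it is supported near $z=0$, $(\xi,\tau)=(0,-1)$. There the principal symbol of $P$ is $e\cdot(\tau-b(z,\xi))$, where $e\ne0$, $b\in C_0^\infty$ is real, and $b(0,\xi)=-\sqrt{1-|\xi|^2}$ for small $\xi$. So $v=\chi(z,hD)u$ solves
$$(hD_t-b^w)v=(\chi/e)(z,hD)Pu+hCu=:f,$$
with $C$ bounded on $L^2$ and $\|f\|_2\lesssim\|u\|_2$.

Let $S(t)$ be the unitary propagator of $b^w$, and put $S_0(t)=S(t)\pi^w$, where $\pi(x,\xi)$ is a real cutoff equal to one near the origin. If the support of $\chi$ is small enough, Egorov's theorem shows that $S_0(t)S_0(t)^*v(t)=v(t)$ modulo $O(h^\infty\|u\|_2)$. Modulo such errors, Duhamel's formula then gives, for small $|t|$,
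$$v(t)=\frac ih\int_{t'<t}S_0(t)S_0(t')^*f(t')\,dt'.$$
We apply a cutoff $\tilde\chi(z,hD)$ with $\tilde\chi=1$ near $\operatorname{supp}\chi$ and put the errors into $u_e$.

By \cite[Theorem 10.4]{Z}, $S_0(t)$ is, modulo $O(h^\infty)$, the semiclassical Fourier transform followed by an oscillatory integral with phase $\phi_0/h$, where
$$\phi_0(z,\eta)=x\cdot\eta+tb(0,\eta)+O(|z|^2).$$
Its amplitude has small support if $\pi$ does. If $y=\nabla_\eta\phi_0(z,0)$, then
$$\phi_0(z,\theta\eta)-\phi_0(z,0)=\theta y\cdot\eta+\tfrac12\theta^2t|\eta|^2+\theta^2O\bigl((\theta|z|+|z|^2)|\eta|^2\bigr).$$
Fix a small $\theta$, use the variables $\la(\theta y,\theta^2t)$, and let $R=\theta^3\la$. On the ball of radius $2R$ the last term, multiplied by $\la$, satisfies \eqref{class} with constants $O(\theta)$. We cut it off outside this ball and take $\pi$ and $\chi$ with correspondingly small supports. The factors $e^{\pm i\la\phi_0(z,0)}$ are absorbed into $A_j$ and $A_j'$.
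\end{proof}

We can now state the abstract theorem. Let $\omega(z)=(1+|z|)^{-n-4}$. The representation of the potential in divergence form follows Maz'ya and Verbitsky \cite{MV}.

\begin{theorem}\label{abstract}
Let $V$ be a real distribution. Suppose that for every $z_0\in M$ and $0<\e<1$ there is a ball $B\subset B_0$ about $z_0$ with the following property. For all large $\la$ we can write $U=V_0+\dv F$ on $\la B$, where $W=|V_0|+|F|+|F|^2$ and $w=W*\omega$ satisfy
\begin{gather}
\int W|v|^2\le\e\|v\|_{H^1(\R^n)}^2\quad\text{for all }v,\label{H1}\\
\|w^{1/2}\cR_jw^{1/2}\|_{L^2\to L^2}\le\e,\qquad1\le j\le J_0.\label{H2}
\end{gather}
Then $V$ is admissible.
\end{theorem}

\begin{proof}
We show in the appendix that $V$ is form small and that $G=(H_V+\la^2)^{-1}$ satisfies, for $\la\ge\Lambda(p,q,V)$,
\begin{equation}\label{ell}
\|G\|_{L^p\to L^q}\lesssim\la^{n(\frac1p-\frac1q)-2},\quad\text{if }\ 1<p\le q<\infty,\ \ \tfrac1p-\tfrac1q\le\tfrac2n.
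\end{equation}

We begin with a local estimate in the dilated coordinates, with constants independent of $\e$ and $\la$. For $u\in H^1$ let
$$\|u\|_Y=\inf_{u=u_1+u_2}\Bigl(\e^{-1/2}\bigl\|W^{1/2}(|u_1|+|\nabla u_1|)\bigr\|_2+\|u_2\|_{H^1}\Bigr)\le\|u\|_{H^1},$$
and let $Y^*$ be the dual norm. Put $w_\e=w/\e$. If $A$ is smoothing, then $|Af|^2+|\nabla Af|^2\lesssim\omega*|f|^2$. By this and duality,
\begin{equation}\label{sm}
\|Af\|_Y\lesssim\|w_\e^{1/2}f\|_2,\qquad\|w_\e^{-1/2}Af\|_2+\|f\|_{H^{-1}}\lesssim\|f\|_{Y^*}.
\end{equation}

We claim that, if $f=f_1+f_2+f_3$,
\begin{equation}\label{mix}
\|w_\e^{1/2}\cR_jf\|_2+\|\cR_jf\|_{q_c}\lesssim\|w_\e^{-1/2}f_1\|_2+\|f_2\|_{q_c'}+\la^{1/2}\|f_3\|_2.
\end{equation}
Change variables so that $\cR_j=\cR$. Since $TT^*=\cR+\cR^*$, \eqref{H2} and \eqref{basic} show that $T$ maps $L^2$ into $L^2(w_\e)$ and into $L^{q_c}$. Of the four bounds involving $f_1$ and $f_2$, two are \eqref{H2} and \eqref{basic}. The other two follow from the Christ--Kiselev lemma \cite{CK}, as $q_c'<2<q_c$. The bounds for $f_3$ follow from Minkowski's inequality and the Cauchy--Schwarz inequality in $t'$.

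Thus, if $u$ is supported in $\la B$ and $Pu=f_1+f_2+f_3$, then \eqref{rep}, \eqref{sm}, \eqref{mix} and the embedding $H^1\subset L^{q_c}$ give
\begin{equation}\label{loc0}
\|u\|_Y+\|u\|_{q_c}\lesssim\|f_1\|_{Y^*}+\|f_2\|_{q_c'}+\la^{1/2}\|f_3\|_2+\la^{-1/2}\|u\|_2.
\end{equation}

By \eqref{H1}, $\|W^{1/2}v\|_2\le\e^{1/2}\|v\|_Y$. Also, if $u=u_1+u_2$ and $v=v_1+v_2$,
$$\int|F||\nabla u||v|\le\|\nabla u_2\|_2\|W^{1/2}v\|_2+\|W^{1/2}\nabla u_1\|_2\bigl(\|W^{1/2}v_1\|_2+\|v_2\|_2\bigr).$$
Consequently $\|(V_0+\dv F)u\|_{Y^*}\lesssim\e^{1/2}\|u\|_Y$. We fix $\e$ so small that the term $f_1=-Uu$ can be absorbed in \eqref{loc0}. Undoing the dilation, we find that if $v\in H^1(M)$ is supported in $B$ and $(H_V-\la^2)v=f_2+f_3$, then
\begin{equation}\label{loc}
\la^{\frac1{n+1}}\|v\|_{q_c}\lesssim\la^{-\frac1{n+1}}\|f_2\|_{q_c'}+\la^{-1/2}\|f_3\|_2+\la^{1/2}\|v\|_2.
\end{equation}

Now let $R_V(\zeta)=(H_V-\zeta)^{-1}$, $\zeta=\la^2\pm i\sqrt\delta\,\la$ and $u=R_V(\zeta)f$, with $f\in L^2$. Taking the imaginary and real parts of $(f,u)$ and using \eqref{form}, we get
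$$\la\|u\|_2^2+\la^{-1}\|\nabla u\|_2^2\lesssim\|f\|_{q_c'}\|u\|_{q_c}.$$
Cover $M$ by finitely many of the balls $B$ and apply \eqref{loc} to $v=\chi u$ and $f_2=\chi f$, for each $\chi$ in a subordinate partition of unity. This gives
$$\la^{\frac1{n+1}}\|u\|_{q_c}\lesssim\la^{-\frac1{n+1}}\|f\|_{q_c'}+(\|f\|_{q_c'}\|u\|_{q_c})^{1/2}.$$
Since $u\in H^1\subset L^{q_c}$, the last two inequalities and duality yield, for large $\la$,
\begin{equation}\label{crit}
\|R_V(\zeta)\|_{L^{q_c'}\to L^{q_c}}\lesssim\la^{-\frac2{n+1}},\qquad\|R_V(\zeta)\|_{L^2\to L^{q_c}}\lesssim\la^{\sigma(q_c)-1}.
\end{equation}

The second bound, with $\delta=1$, is \eqref{qm} for $q=q_c$. Smaller $q$ follow by interpolation with $L^2$. Larger $q$ follow from \eqref{ell} and the identity $u=Gf+(\zeta+\la^2)Gu$. The spectral theorem takes care of bounded $\la$.

To prove \eqref{sob}, write
$$R_V(\zeta)=G+(\zeta+\la^2)G^2+(\zeta+\la^2)^2\,GR_V(\zeta)G.$$
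Since $1<p\le q_c'$ and $q_c\le q<\infty$, \eqref{ell} and \eqref{crit} show that each term is $O(1)$ from $L^p$ to $L^q$ for the above $\zeta$. For $\zeta$ in a bounded part of $\overline{\Omega_\delta}$ we use the same identity with a fixed large $\la$, and the fact that $R_V(\zeta):H^{-1}\to H^1$ is uniformly bounded there. So \eqref{sob} holds on $\partial\Omega_\delta$. For $f_1,f_2\in L^\infty$, the function $(R_V(\zeta)f_1,f_2)$ is holomorphic near $\overline{\Omega_\delta}$ and tends to zero at infinity in this set. The maximum principle completes the proof.
\end{proof}

\section{Optimal bounds for distributional potentials}\label{dist}

In this section we prove the first part of Theorem~\ref{thm1}. We need the following endpoint estimate, which we prove by the summation method of Keel and Tao \cite{KT}.

\begin{proposition}\label{end}
Let $r>1$ and $\rho_0\ge1$. Suppose that $0\le w\le1$ is supported in a ball of radius $\rho_0$ and that
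\begin{equation}\label{endh}
\int_{B(z,\rho)}w^r\le\rho^{\frac{n+1}2-r},\qquad z\in\R^n,\ \ 1\le\rho\le\rho_0.
\end{equation}
Then $\|w^{1/2}\cR w^{1/2}\|_{L^2\to L^2}\le C$, with $C$ independent of $R$ and $\rho_0$.
\end{proposition}

\begin{proof}
For dyadic $a\ge1$ let $X_a=\{\frac1{2a}<w\le\frac1a\}$, and for an interval $I$ let $S_{a,I}=a^{-1/2}\1_{X_a}\1_I(t)\,T$. Take a Whitney decomposition of $\{t>t'\}$ into squares $I\times J$ with $|I|=|J|=\ell\approx\operatorname{dist}(I,J)$. Each dyadic interval occurs $O(1)$ times, and only $\ell\lesssim\rho_0$ matter.

By \eqref{basic}, $\|S_{a,I}\|^2\lesssim\ell/a$. If $\ell\ge1$, a ball of radius $\ell$ meets $X_a$ in a set of measure $O(a^r\ell^{d/2+1-r})$. So \eqref{ker} and Schur's test give
$$\|S_{a,I}S_{a',J}^*\|\lesssim(aa'/\ell^2)^{(r-1)/2}.$$
This is trivially true when $\ell<1$ as well. Taking $a=a'$ and summing over the squares and their reflections, we obtain
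$$\|S_{a,\R}\|^2\lesssim\sum_\ell\min\{\ell/a,(a/\ell)^{r-1}\}\lesssim1.$$

Together these three bounds show that, for some $c>0$ and $m(x)=\min(x,1/x)^c$,
$$\|S_{a,I}S_{a',J}^*\|\lesssim\min\bigl\{(\ell/a)^{1/2},(\ell/a')^{1/2},(aa'/\ell^2)^{(r-1)/2}\bigr\}\le m(\ell/a)\,m(\ell/a').$$
Since the $X_a$ are disjoint, Young's inequality for sequences gives
$$|(w^{1/2}\cR w^{1/2}f,h)|\lesssim\sum_{\ell,a,a'}m(\ell/a)\,m(\ell/a')\,\|h\|_{L^2(X_a)}\|f\|_{L^2(X_{a'})}\lesssim\|f\|_2\|h\|_2.\qedhere$$
\end{proof}

We also use the local form of the Fefferman--Phong inequality \cite{F}. If $b>1$ and $W\ge0$, then
\begin{equation}\label{FP}
\int W|v|^2\lesssim\sup_{z,\ \rho\le1}\rho^2\Bigl(\rho^{-n}\int_{B(z,\rho)}W^b\Bigr)^{1/b}\,\|v\|_{H^1}^2.
\end{equation}

\begin{proof}[Proof of the first part of Theorem~\ref{thm1}]
We verify the hypotheses of Theorem~\ref{abstract}. Let $B$ have radius $\rho_B$, and put $\nu=\sup_{\rho\le100\rho_B}N(\rho)$. We may assume that $\nu\le1$, and $\nu\to0$ as $\rho_B\to0$.

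Define $U_\ell$ in the same way as $V_\ell$. By scale invariance,
\begin{equation}\label{b}
b_{\ell,\rho}(z):=\ell^s\rho^{2-s}\Bigl(\rho^{-n}\int_{B(z,\rho)}U_\ell^{\,r}\Bigr)^{1/r}\lesssim\nu
\end{equation}
for $\ell\le\rho\le10\la\rho_B$ and $z\in10\la B$. Since $U_\ell(z)\lesssim U_{2\ell}(z')$ when $|z-z'|\le\ell$, we also have $U_\ell\lesssim\nu\ell^{-2}$.

Cutting off the gradient of the Newtonian potential, we write the Dirac mass as $k_0+\dv k$, with $k_0$ smooth and with $k_0$ and $k$ supported in $B(0,\frac12)$. Let $V_0=k_0*U$ and $F=k*U$ on $\la B$, and let both vanish elsewhere. A dyadic decomposition of $k$ gives
$$|V_0|\lesssim U_1,\qquad|F|\lesssim\sum_{\ell\le1}\ell\,U_\ell\qquad(\ell\text{ dyadic}).$$

By \eqref{line}, $(2-s)r\ge r+d/2>2$. Fix $2<b<(2-s)r$ and let $c=\min\{1-s,(2-s)r-b\}$. For $1\le e\le b$, $e_0=\min(e,r)$ and $\ell\le\rho\le1$, H\"older's inequality and the pointwise bound for $U_\ell$ give
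\begin{equation}\label{e}
\rho^{-n}\int_{B(z,\rho)}(\rho\ell\,U_\ell)^e\lesssim(\ell/\rho)^{(2-s)e_0-e}\,\nu^{e-e_0}\,b_{\ell,\rho}(z)^{e_0}\lesssim(\ell/\rho)^c\,b_{\ell,\rho}(z).
\end{equation}
Use this with $e=b$ for $\ell\le\rho$, and use $\ell U_\ell\lesssim\nu/\ell$ for $\ell>\rho$. We find that the $L^b$ average of $|F|$ over $B(z,\rho)$ is $O(\nu^{1/b}/\rho)$. Hence $\|Fv\|_2\lesssim\nu^{1/b}\|v\|_{H^1}$ by \eqref{FP}. As $|V_0|\lesssim\nu$, this proves \eqref{H1} if $B$ is small.

Next, \eqref{e} with $\rho=1$ and $e=1,2$, together with the Cauchy--Schwarz inequality in $\ell$, gives
$$\int_{B(z,1)}W\lesssim\sum_{\ell\le1}\ell^{c/2}\,b_{\ell,1}(z).$$
By \eqref{b}, the $L^r$ norm of $b_{\ell,1}$ on a ball of radius $\rho\ge1$ is $O(\nu\rho^{n/r+s-2})$. So Minkowski's inequality and \eqref{line} show that $w\lesssim\nu$ and
$$\|w\|_{L^r(B(z,\rho))}\lesssim\nu\rho^{\frac nr+s-2}\le\nu\rho^{\frac{n+1}{2r}-1},\qquad1\le\rho\le2\la\rho_B.$$
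Up to constants, these bounds are preserved by bi-Lipschitz maps. Proposition~\ref{end} therefore applies to $w\1_{2\la B}/(C\nu)$. Outside $2\la B$ we have $w\lesssim(\la\rho_B)^{-4}$, and there we use the bound $\|\cR_j\|\lesssim\la$. Altogether
$$\|w^{1/2}\cR_jw^{1/2}\|\lesssim\nu+\la(\la\rho_B)^{-2},$$
which gives \eqref{H2} if $B$ is small and $\la$ is large.
\end{proof}

\section{Improved bounds for Morrey potentials}\label{morsec}

The first part of Theorem~\ref{thm2} rests on the following weighted extension estimate.

\begin{proposition}\label{wt}
Let $r_n<r<n/2$ and $\e>0$, and let $c_0$ be small and $N_0$ large, depending on $n$, $r$ and $\e$. Suppose that $T$ is an operator of scale $R_0$, that $w\ge0$ is supported in a ball of radius $R_0$, and that
$$\int_{B(z,\rho)}w^r\le\rho^{n-2r},\qquad z\in\R^n,\ \ \rho\ge1.$$
Then $\int|Tf|^2w\le C_\e R_0^\e\|f\|_2^2$.
\end{proposition}

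Let us first see why this suffices.

\begin{proof}[Proof of the first part of Theorem~\ref{thm2}]
By H\"older's inequality we may assume that $r<n/2$. Fix a small ball $B$, and take $V_0=U\1_{\la B}$ and $F=0$. Then both $W$ and $w$ satisfy
$$\rho^2\Bigl(\rho^{-n}\int_{B(z,\rho)}w^r\Bigr)^{1/r}\lesssim\min(1,\rho/\la)^\gamma,\qquad\rho>0.$$
So \eqref{H1} follows from \eqref{FP} for large $\la$, and $w\lesssim\la^{-\gamma}$.

Let $w_1=w\1_{\{w>\la^{-3/2}\}}$, which is supported in $2\la B$ for large $\la$, and fix $r_n<r_1<r$. We claim that, for some $c>0$,
$$\rho^{2r_1-n}\int_{B(z,\rho)}w_1^{r_1}\lesssim\la^{-cr_1}.$$
For $\rho\le\la^{7/8}$ this follows from H\"older's inequality. For $\rho\ge\la^{7/8}$ the left side is $\lesssim(\la^{3/2}\rho^{-2})^{r-r_1}\le\la^{-(r-r_1)/4}$.

We apply Proposition~\ref{wt}, with exponent $r_1$ and $\e=c/2$, to $w_1$, and we apply \eqref{basic} to $w-w_1$. In the variables where $\cR_j=\cR$ this gives
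$$\|w^{1/2}T\|^2\lesssim\la^{-c/2}+\la^{-1/2}.$$
The Whitney squares of one side length contribute $O(\|w^{1/2}T\|^2)$ to the norm of $w^{1/2}\cR w^{1/2}$, and there are $O(\log\la)$ side lengths $\ell\ge1$. By \eqref{basic}, the squares with $\ell<1$ contribute $O(\|w\|_\infty)$ in total. Thus \eqref{H2} holds for large $\la$.
\end{proof}

We prove Proposition~\ref{wt} by a broad--narrow induction as in \cite{BG} and \cite{G}, regrouping cubes in the narrow case as Du and Zhang do in \cite{DZ}. The new point is in the broad case. The decay of $\cK$ lets us localize each level set of $w$ to cubes whose size depends only on the level, and these are small enough for the unweighted broad estimates to be effective.

\subsection*{Tools}
Put $\alpha=n-2r$ and $p=2r'$. By \eqref{rn} we can fix $2\le k\le n$ with $r>k/2$ and $\alpha(n-3+2k)<k(n-1)$. A short calculation then gives
\begin{equation}\label{num}
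p<\frac{2k}{k-2},\qquad\gamma_0:=\frac d2-\alpha>0,\qquad r+\frac{\alpha(r-1)}{\gamma_0}\le\frac{n+k}2.
\end{equation}

Let $T$ have scale $R\ge K^{10}$, with $K$ large. Choose boundedly overlapping balls $\tau\subset\R^d$ of radius $K^{-1}$, called caps, such that the balls $\frac12\tau$ cover $\{|\eta|\le1\}$. Let $\psi_\tau\in C_0^\infty(\tau)$ be a standard cutoff equal to one on $\frac12\tau$. Tile $\R^n$ by cubes $Q$ of side $K^2$ and center $z_Q$.

We call a family of caps \emph{narrow at $Q$} if, over all of its caps, the normals to the convex surface $\Sigma_Q=\{\nabla_z\phi(z_Q,\eta)\}$ make an angle $O(K^{-1})$ with a single $(k-1)$-dimensional subspace. We need two known results, valid for every $\e_1>0$.

\smallskip
\noindent\emph{The broad estimate} \cite[Theorem 1.9]{GHI}. Let $\bar p=\frac{2(n+k)}{n+k-2}$, let $D$ be a cube of side $L$ with $K^2\le L\lesssim R$, and let $g_\tau$ be supported in $\tau$. Then for each $Q\subset D$ there is a union $\mathcal F(Q)$ of $O_{\e_1}(1)$ families that are narrow at $Q$ such that
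\begin{equation}\label{broad}
\Bigl(\sum_{Q\subset D}\max_{\tau\notin\mathcal F(Q)}\|Tg_\tau\|_{L^{\bar p}(Q)}^{\bar p}\Bigr)^{2/\bar p}\lesssim K^{C(\e_1)}L^{\e_1}\sum_\tau\|g_\tau\|_2^2.
\end{equation}
In \cite{GHI} this is stated, with uniform constants, for reduced positive-definite phases. On $D$ our operators are brought to this form, at scale $L$, by a partition into boundedly many pieces and the changes of variables in \cite[\S4]{GHI}. These operations do not affect the formulation above.

\smallskip
\noindent\emph{Narrow decoupling} \cite{BD}. If $\mathcal F$ is narrow at $Q$ and $f_\tau$ is supported in $\tau$, then for every $N$
\begin{equation}\label{dec}
\Bigl\|\sum_{\tau\in\mathcal F}Tf_\tau\Bigr\|_{L^p(Q)}^2\lesssim K^{\e_1}\sum_\tau\|Tf_\tau\|_{L^p(3Q)}^2+K^{-N}\sum_\tau\|f_\tau\|_2^2.
\end{equation}
We recall how this follows from \cite{BD}; compare \cite[\S9]{G}. Let $\chi\in C_0^\infty(3Q)$ be a standard cutoff equal to one on $Q$. Since $K^4\le R$, up to a rapidly decaying error the Fourier transform of $\chi Tf_\tau$ is supported within $K^{-2+\e'}$ of the part of $\Sigma_Q$ over $\tau$, for any $\e'>0$. The orthogonal projections of these sets onto the subspace are $K^{O(\e')}$-enlargements of boundedly overlapping slabs on a uniformly convex hypersurface in $\R^{k-1}$. The $\ell^2$ decoupling theorem holds there for $2\le p\le\frac{2k}{k-2}$. Integrating in the remaining variables and using Minkowski's inequality gives \eqref{dec}. When $k=2$ the estimate is trivial, as $\mathcal F$ has $O(1)$ elements.

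\smallskip
We also need parabolic rescaling. If $\tau$ has center $\eta_\tau$ and radius $\theta$, let
$$\tilde z=\Phi_\tau(z)=(\theta\nabla_\eta\phi(z,\eta_\tau),\theta^2t).$$
This is a uniformly bi-Lipschitz map followed by a parabolic dilation. By Taylor's formula,
$$\phi(z,\eta_\tau+\theta\eta)-\phi(z,\eta_\tau)=\tilde x\cdot\eta+\tfrac12\tilde t|\eta|^2+\theta^2\int_0^1(1-\sigma)\,\partial_\eta^2E(z,\eta_\tau+\sigma\theta\eta)\eta\cdot\eta\,d\sigma.$$
Each $\tilde z$-derivative costs at most a factor $\theta^{-2}$, so the last term obeys \eqref{class} at scale $\theta^2R$. Thus, if $f_\tau$ is supported in $\frac12\tau$,
\begin{equation}\label{resc}
|Tf_\tau(z)|=\theta^{d/2}|\tilde T\tilde f(\Phi_\tau z)|,\qquad\|\tilde f\|_2=\|f_\tau\|_2,
\end{equation}
where $\tilde T$ has scale $\theta^2R$. Successive rescalings compose to a single one, so the bounds for the phases stay uniform under iteration.

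Our last tool is the localization lemma.

\begin{lemma}\label{local}
Let $Z\subset\R^n$ be a finite set, with repetitions allowed, and split it into sets $Z_D$ according to a tiling by cubes $D$ of side $L$. Suppose that $S:L^2\to\ell^2(Z)$ satisfies
$$\sup_{z\in Z}\sum_{|z'-z|\ge L}|SS^*(z,z')|\le\beta.$$
Then for each $f\in L^2$ there are $f_D\in L^2$ with
$$\sum_D\|f_D\|_2^2\le2^{n+1}\|f\|_2^2,\qquad\sum_D\|S(f-f_D)\|_{\ell^2(Z_D)}^2\le2^{n+1}\beta\|f\|_2^2.$$
\end{lemma}

\begin{proof}
Let $S_D=\1_{Z_D}S$, and let $f_D$ be the spectral projection of $f$ for $S_D^*S_D$ and the interval $(\beta,\infty)$. Divide the cubes into $2^n$ classes whose members are at distance at least $L$ from one another. Within a class, the block matrix $(S_DS_{D'}^*)_{D\ne D'}$ has norm at most $\beta$ by Schur's test. By a $TT^*$ argument, for any bounded real function $m$,
$$\sum_D\|m(S_DS_D^*)S_Df\|^2\le\Bigl(\sup_{x\ge0}x\,m(x)^2+\beta\sup_{x\ge0}m(x)^2\Bigr)\|f\|_2^2.$$
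The choices $m=x^{-1/2}\1_{x>\beta}$ and $m=\1_{x\le\beta}$ give the two bounds.
\end{proof}

\subsection*{Proof of Proposition~\ref{wt}}
Let $\e_1=\e/6$ and $K=R_0^{\e_2}$, where $\e_2>0$ will be chosen small. We may assume that $R_0$ is large. In expressions $K^C$ below, the exponent $C$ does not depend on $\e_2$.

Consider measures $\nu$ supported in a ball of radius $R_0$ with $\nu(B(z,\rho))\le\rho^\alpha$ for $\rho\ge1$. Let $\mathcal A(R)$ be the best constant in
\begin{equation}\label{ind}
\sum_Q\nu(3Q)^{1/r}\|Tf\|_{L^p(Q)}^2\le\mathcal A(R)\|f\|_2^2
\end{equation}
for all such $\nu$ and all operators $T$ of scale $R$ obtained from the given one by rescaling. By H\"older's inequality with $d\nu=w^rdz$, it suffices to show that $\mathcal A(R_0)\lesssim R_0^\e$.

If $1\le R\le K^{10}$, then \eqref{ker} and Schur's test give $\sum_Q\sup_Q|Tf|^2\le K^C\|f\|_2^2$, so $\mathcal A(R)\le K^C$. We claim that for $R\ge K^{10}$
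\begin{equation}\label{rec}
\mathcal A(R)\lesssim K^CR_0^{4\e_1}+K^{\e_1}\mathcal A(R/K^2).
\end{equation}
After at most $1/(2\e_2)$ iterations this gives $\mathcal A(R_0)\lesssim K^CR_0^{5\e_1}$, which suffices if $C\e_2\le\e_1$.

To prove \eqref{rec}, write $f=\sum f_\tau$ on the unit ball, where the $f_\tau$ have disjoint supports contained in $\frac12\tau$. Only $O(R_0^n)$ cubes occur in \eqref{ind}, so we may discard those with $\nu(3Q)^{1/r}\le R_0^{-2n}$. The others fall into $O(\log R_0)$ classes $\mathcal Y_a$, with $a\ge1$ dyadic, on which $\nu(3Q)^{1/r}\approx K^{2\alpha/r}/a$. A ball of radius $\rho\ge1$ meets $O(a^r\rho^\alpha)$ cubes of $\mathcal Y_a$.

\smallskip
\emph{The broad part.} Fix $a$, and let $L$ be $\min\{a^{(r-1)/\gamma_0},10R\}$, rounded up to a multiple of $K^2$. Group the cubes $Q$ into cubes $D$ of side $L$. For each $\tau$ and $Q\in\mathcal Y_a$ choose a point $z_{Q,\tau}$ at which $|Tf_\tau|$ attains its maximum over $\overline Q$.

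Consider the operator $h\mapsto(T(\psi_\tau h)(z_{Q,\tau}))_{Q\in\mathcal Y_a}$. The kernel of $T\psi_\tau^2T^*$ obeys \eqref{ker}, with $N=n+1$, up to a factor $K^C$. So the hypothesis of Lemma~\ref{local} holds with $\beta=K^Ca$. Indeed, if $L\ge a^{(r-1)/\gamma_0}$, the sum is at most $K^Ca^rL^{-\gamma_0}$. If $L\ge10R$, only the second bound in \eqref{ker} is involved, and the sum is at most $K^C$.

Multiplying the functions from the lemma by $\psi_\tau$, we obtain $g_{\tau,D}$, supported in $\tau$, with
\begin{equation}\label{g}
\sum_{\tau,D}\|g_{\tau,D}\|_2^2\lesssim\|f\|_2^2,\qquad\sum_{\tau,D}\ \sum_{\mathcal Y_a\ni Q\subset D}|T(f_\tau-g_{\tau,D})(z_{Q,\tau})|^2\le K^Ca\|f\|_2^2.
\end{equation}
For $Q\in\mathcal Y_a$ contained in $D$, define $\mathcal F(Q)$ by applying \eqref{broad} to the $g_{\tau,D}$.

All derivatives of $Tg$ are $O(\|g\|_2)$. Taylor approximation of high order on cubes of side $R_0^{-\e_1/n}$ therefore gives
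$$\sup_Q|Tg|\lesssim R_0^{\e_1}\|Tg\|_{L^{\bar p}(Q)}+R_0^{-n}\|g\|_2.$$
By \eqref{num}, each $D$ contains $O(a^rL^\alpha)\le K^Ca^{(n+k)/2}$ cubes of $\mathcal Y_a$. Since $1-\frac2{\bar p}=\frac2{n+k}$, H\"older's inequality, \eqref{broad} and \eqref{g} yield
$$\sum_{Q\in\mathcal Y_a}\ \max_{\tau\notin\mathcal F(Q)}\ \sup_Q|Tf_\tau|^2\lesssim K^CR_0^{3\e_1}a\,\|f\|_2^2.$$
The factor $a$ is cancelled by $\nu(3Q)^{1/r}$. Summing over $a$, we see that the functions $\sum_{\tau\notin\mathcal F(Q)}Tf_\tau$ contribute $O(K^CR_0^{4\e_1}\|f\|_2^2)$ to \eqref{ind}.

\smallskip
\emph{The narrow part.} By \eqref{dec}, the remaining caps contribute, up to a negligible error, at most
$$CK^{\e_1}\sum_\tau\sum_Q\nu(3Q)^{1/r}\|Tf_\tau\|_{L^p(3Q)}^2.$$
Fix $\tau$ and let $\theta=1/K$. The set $\Phi_\tau(3Q)$ has diameter $O(K)$, so if it meets a cube $Q'$ of the tiling it lies in $3Q'$. Since $\frac2p=1-\frac1r$, subadditivity and H\"older's inequality in $Q$ bound the inner sum by
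\begin{equation}\label{group}
C\sum_{Q'}\nu\bigl(\Phi_\tau^{-1}(3Q')\bigr)^{1/r}\,\|Tf_\tau\|_{L^p(\Phi_\tau^{-1}Q')}^2.
\end{equation}

The preimage under $\Phi_\tau$ of a ball of radius $\rho$ is covered by $O(K)$ balls of radius $K\rho$. So, up to a constant factor, $\tilde\nu=\theta^{1+\alpha}(\Phi_\tau)_*\nu$ satisfies the same conditions as $\nu$. The Jacobian of $\Phi_\tau$ is $\approx\theta^{n+1}$. By \eqref{resc}, the sum \eqref{group} is therefore
$$\lesssim\theta^{\,d-\frac{1+\alpha}r-(n+1)(1-\frac1r)}\,\mathcal A(R/K^2)\,\|f_\tau\|_2^2.$$
The exponent of $\theta$ is $\frac{n-\alpha}r-2=0$. Summing over $\tau$ proves \eqref{rec}.\qed

\section{Counterexamples}\label{ex}

We now prove the second parts of Theorems~\ref{thm1} and \ref{thm2}. In both cases we construct, for arbitrarily large $\la$, real functions $U,u\in C_0^\infty(\R^n)$, $u\ne0$, with
\begin{equation}\label{trap}
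|U|\le1,\qquad\|(-\Delta+U-1)u\|_2\lesssim\la^{-1}\|u\|_2.
\end{equation}
They will be supported in a set $\cT\subset\{|t|\le\la^{1-c},\ |x|\le\la^{1/2}\}$, where $c>0$ is fixed.

Let us first see what this gives on $M$. In Fermi coordinates about a geodesic segment, $g_{ij}=\delta_{ij}+O(|x|^2)$. After dilation by $\la$, the coefficients of $\Delta_g-\Delta$ are thus $O(\la^{-1})$ on $\cT$. Also $\|u\|_{H^2}\lesssim\|u\|_2$ by \eqref{trap}.

Take a rapidly increasing sequence $\la_j$, place the functions $V^j=\la_j^2U(\la_j\,\cdot)$ and $v_j=u(\la_j\,\cdot)$ along the segment with separated supports, and let $V=\sum V^j$. Then
$$\|(H_V-\la_j^2)v_j\|_2\lesssim\la_j\|v_j\|_2,$$
and this is not affected by adding a constant to $V$.

The supports have measure at most $m_j\approx\la_j^{-n}|\cT|$. By H\"older's inequality, \eqref{qm} would imply $m_j^{1/q-1/2}\lesssim\la_j^{\sigma(q)}$. In the same way \eqref{sob}, with $\zeta=\la_j^2+i\sqrt\delta\,\la_j$, would imply $\la_jm_j^{2/n}\gtrsim1$. Hence:
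\begin{itemize}
\item[(a)] if $m_j=o(\la_j^{-d/2})$, then \eqref{qm} fails for $2<q\le q_c$;
\item[(b)] if $m_j\lesssim\la_j^{1/2-n}$, then all of the bounds \eqref{sob} and \eqref{qm} fail.
\end{itemize}
Throughout this section $J=\lceil\log^2\la\rceil$.

\subsection*{Oscillating potentials on a tube}
The first example is of von Neumann--Wigner type and lives on a Knapp tube, like those of Ionescu and Jerison \cite{IJ} and Frank and Simon \cite{FS}. We must arrange that its leading term has no slowly varying part, since such a part would not be small in $\cN^{s,r}$.

Let $0<\kappa<1$ and $\mu=\la^{\kappa-1}$, and put
$$S_0=-(1+\mu^2t^2+\mu|x|^2)^{1/2},\qquad a=\partial_tS_0,\qquad b=-\tfrac12(\Delta_xS_0+|\nabla_xS_0|^2).$$
Then $a,b=O(\mu)$. Each derivative in $t$ gains a factor $\mu$, and each derivative in $x$ gains $\mu^{1/2}$. Let
$$S=S_0+a\sin t\cos t+b\cos^2t,\qquad u_0=e^S\cos t.$$
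Since
$$\partial_tS=\cos t\,\bigl(2a\cos t-2b\sin t+\partial_ta\,\sin t+\partial_tb\,\cos t\bigr),$$
the function $U_0=(\Delta+1)u_0/u_0=\Delta S+|\nabla S|^2-2\tan t\,\partial_tS$ is smooth.

Modulo $O(\mu^2)$ we have $\Delta_xS+|\nabla S|^2=-2b$ and $\partial_t^2S=-2a\sin2t-2b\cos2t$. Therefore
$$U_0=-4a\sin2t-4b\cos2t+O(\mu^2)=\partial_t(2a\cos2t-2b\sin2t)+O(\mu^2).$$

Let $u$ and $U$ be obtained by multiplying $u_0$ and $U_0$ by $\chi(S_0/J)$, where $\chi\in C_0^\infty(-1,1)$ equals one on $[-\frac12,\frac12]$. The resulting error in the equation is $O(e^{-J/2})$, so \eqref{trap} holds with
$$\cT=\{|t|\le J\mu^{-1},\ |x|\le J\mu^{-1/2}\}.$$
Moreover $|U|\lesssim\mu$ and $U=\partial_tF+U'$, where $|F|\lesssim\mu\1_\cT$ and $|U'|\lesssim\mu^2\1_\cT$. The scale invariant norms $\|F\|_n$ and $\|U'\|_{n/2}$ tend to zero, so $V$ is form small if $\la_j$ grows quickly.

To estimate the quantity in \eqref{N}, note that
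$$U_\ell(z)\lesssim\bigl(\mu\min(1,\ell^{-1})+\mu^2\bigr)\,\ell^{-n}|\cT\cap B(z,\ell)|.$$
Let $e=(2-s-\frac nr)_+$ and $\ell\le\rho\le\la$. If $\ell\le\mu^{-1}$, then, in the notation of \eqref{b},
\begin{align*}
b_{\ell,\rho}&\lesssim J^n\mu\rho^{2-s}\min\bigl\{1,(\rho\mu^{1/2})^{-d},\mu^{-\frac{n+1}2}\rho^{-n}\bigr\}^{1/r}\\
&\lesssim J^n\bigl(\mu^{s/2}+\mu^{s+\frac d{2r}-1}\la^{\kappa e}\bigr),
\end{align*}
as one sees by checking $\rho=\mu^{-1/2}$, $\rho=\mu^{-1}$ and $\rho=\la$. If $\ell\ge\mu^{-1}$, then $\|U_\ell\|_r\lesssim\mu^2|\cT|\ell^{n/r-n}$, and so
$$b_{\ell,\rho}\lesssim\mu^2|\cT|\ell^{2-n}(\rho/\ell)^e\lesssim J^n\mu^{d/2}\la^{\kappa e}.$$

If \eqref{line} fails, these bounds tend to zero for small $\kappa$, and for every $\kappa<1$ if $e=0$. Then $\sum V^j$ is a series of smooth functions that converges in the norm $\sup_\rho N(\rho)$, so $V\in\cN^{s,r}$. Finally,
$$\la^{-n}|\cT|\approx J^n\la^{-\frac d2-\kappa\frac{n+1}2}.$$
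Thus (a) always applies, and (b) applies when $\kappa>\frac n{n+1}$. This completes the proof of Theorem~\ref{thm1}.

\subsection*{Potentials on a lattice}
Let $1<r<n/4$, so that $n\ge5$. The numerology of this example comes from the lattice constructions for spherical averages in \cite{IR} and \cite{LR}. We use the classical fact that, for $n\ge5$, the number of $k\in\mathbb Z^n$ with $|k|^2=j$ is $\approx j^{n/2-1}$.

Fix $0<\e<1$ with $4+2\e<n/r$. For a large integer $L$ put
$$\mu=L^{-\e},\qquad E=L^2+\mu,\qquad\la=L^{6n},\qquad\vartheta=\frac{\mu}{100nL}.$$
Let $b\ge0$ be smooth and even, supported in $B(0,\frac1{10})$, with integral one. Define
$$\varphi(z)=\sum_{k\in\mathbb Z^n}\hat b(k/L)e^{ik\cdot z},\qquad\psi(z)=\prod_{i=1}^n\Bigl(\frac{2+\cos(\vartheta z_i/J)}3\Bigr)^J.$$
By Poisson summation, $0\le\varphi\lesssim L^n$, and $\varphi$ is supported within $\frac1{10L}$ of $2\pi\mathbb Z^n$. By the Leibniz rule, $|\partial^\beta\psi|\le\vartheta^{|\beta|}\psi$ for all $\beta$.

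Let $D_k=\Delta+2ik\cdot\nabla$. Since $n\vartheta^2+2n|k|\vartheta\le\frac1{10}|E-|k|^2|$, the series
$$\psi_k=\sum_{j\ge0}(E-|k|^2)^{-j}(-D_k)^j\psi$$
converges with all of its derivatives, and $|\psi_k-\psi|\le\psi/9$. The function
$$u_0=\sum_k\frac{\hat b(k/L)}{E-|k|^2}\,e^{ik\cdot z}\psi_k$$
is real, solves $(\Delta+E)u_0=\varphi\psi$, and satisfies $|u_0|+|\nabla u_0|\le L^C\psi$.

On the support of $\varphi$, each term with $|k|=L$ has real part at least $\psi/(2\mu)$. The remaining terms add up to $O(L^{n-2}\log L)\,\psi$. Hence $u_0\gtrsim\mu^{-1}L^{n-2}\psi$ there. Consequently $U_0=\varphi\psi/u_0$, extended by zero, is smooth and satisfies
$$0\le U_0\lesssim\mu L^2,\qquad(-\Delta+U_0-E)u_0=0.$$

Multiply $u_0$ and $U_0$ by a cutoff that is supported where $\max|z_i|\le\pi J/\vartheta$ and equals one on the concentric cube of half the size. Between the two cubes $\psi\le(2/3)^J$, so the error in the equation is $O(\la^{-N})$ for every $N$. After dilating by $\sqrt E$, we obtain \eqref{trap} with $\cT$ a ball of radius $\rho_0\approx JL^{2+\e}\le L^3$. Thus (b) applies.

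Here $0\le U\lesssim\mu$, and $U$ is supported in the unit neighborhood of a lattice of spacing $\approx L$. For $1\le\rho\le\rho_0$ we therefore have
$$\rho^2\Bigl(\rho^{-n}\int_{B(z,\rho)}U^r\Bigr)^{1/r}\lesssim\mu\bigl(\rho^{2-n/r}+\rho_0^2L^{-n/r}\bigr)\lesssim\mu.$$
The bound $O(\mu)$ persists for $\rho\ge\rho_0$, as $r<n/2$, and for $\rho\le1$ the left side is $O(\mu\rho^2)$. So $V^j$ satisfies \eqref{mor} with constant $O(\mu\la^\gamma)$, which tends to zero if $0<\gamma<\frac\e{6n}$. Hence $V$ satisfies \eqref{mor}, and it is form small by \eqref{FP}. This completes the proof of Theorem~\ref{thm2}.

\section{Appendix: Self-adjointness and elliptic estimates}

\begin{proposition}
Under the hypotheses of Theorem~\ref{abstract}, $V$ is form small and \eqref{ell} holds.
\end{proposition}

\begin{proof}
Apply \eqref{H1} for one large value of $\la$. For $u$ supported in $B$ it gives
$$|\langle V,|u|^2\rangle|\le C\e^{1/2}\bigl(\|\nabla u\|_2^2+\la^2\|u\|_2^2\bigr),$$
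with $C$ independent of $\e$ and $B$. If $\sum\chi_j^2=1$, then $\sum\|\nabla(\chi_ju)\|_2^2=\|\nabla u\|_2^2+O(\|u\|_2^2)$. So \eqref{form} follows, and the KLMN theorem defines $H_V$. The local representation $V_0+\dv F$ also shows that the bilinear form of $V$ on $H^1$ depends only on the product of its two arguments.

We prove \eqref{ell} by the usual test function argument. By duality we may assume that $q\ge p'$. Let
$$\beta=1+\frac q{p'}\ge2,\qquad b=\frac{2q}\beta.$$
Then $1-\frac2b=\frac1p-\frac1q$, so $2\le b\le\frac{2n}{n-2}$.

Let $f\in L^\infty$ be real and $u=Gf$. For $m>0$ put
$$\varphi=u\min(|u|,m)^{\beta-2},\qquad v=u\min(|u|,m)^{\beta/2-1}.$$
These functions lie in $H^1$, and
$$u\varphi=v^2,\qquad\nabla u\cdot\nabla\varphi\ge c_\beta|\nabla v|^2,\qquad|\varphi|\le|v|^{2/\beta'}.$$
Test the equation $(H_V+\la^2)u=f$ against $\varphi$ and apply \eqref{form} to $v$. For large $\la$, the inequalities of Sobolev and H\"older give
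$$\la^{2-n(\frac1p-\frac1q)}\|v\|_b^2\lesssim\|\nabla v\|_2^2+\la^2\|v\|_2^2\lesssim\|f\|_p\|v\|_b^{2/\beta'}.$$
Since $\|v\|_b^{2/\beta}\to\|u\|_q$ as $m\to\infty$, this proves \eqref{ell}.
\end{proof}

\end{document}
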